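# Existence of Equilibrium in Intertemporal Asset Markets with Asymmetric Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does the standard infinite-horizon model of asset prices under asymmetric information have an equilibrium? Wang (1993) reduces this question to a system of nonlinear algebraic equations, which is solved numerically in applications. We prove that his economy has a steady-state linear rational expectations equilibrium for every value of its parameters. Existence for all parameters extends to one asset with stationary multifactor dividends and an independent supply. With any number of assets and arbitrary correlation between dividends and supply, an equilibrium exists outside the zero set of a nonzero polynomial in the parameters. No result requires risk aversion, noise, or the informational asymmetry to be small.

## 1 Introduction

Consider a market in which long-lived investors trade claims to a stream of dividends. Some of them know how fast dividends will grow. The others try to infer this from the price, but cannot do so perfectly, because the price also moves with a random supply. This is the economy of Wang (1993), a benchmark for studying the effect of private information on risk premia, volatility, and trading. This paper asks whether it has an equilibrium.

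The usual procedure is to conjecture a linear price, solve the investors' filtering and portfolio problems, and match coefficients. This produces a system containing three Riccati equations, whose roots are found by computer. To our knowledge, solvability of the system has not been proved beyond the symmetric-information cases and their perturbations. The issue is a substantive one: with short-lived investors, closely related economies have no linear equilibrium when risk is large (Spiegel, 1998; Albagli, 2015).

There are three obstacles. First, price volatility raises risk premia, which in turn raise price volatility, so the price coefficients have no evident bound. Second, at some conjectured prices an investor's problem has no solution, so excess demand is not defined everywhere. Third, the information in prices changes discontinuously when a price coefficient passes through zero.

We work in a linear Gaussian economy with any number of assets and factors, and deal with these obstacles in turn. We treat the subspace of states hidden from the uninformed as an unknown in its own right. A *pseudo-equilibrium* is a hidden subspace together with market-clearing risk premia. Multiplying each investor's first-order condition by her own holdings shows that investors' gains are at least quadratic in the premia. Market clearing makes the same gains linear in the premia. Proposition 1 concludes that pseudo-equilibria are bounded and stay away from the prices at which demand is undefined. Proposition 2 then follows an algebraic curve of pseudo-equilibria from an economy with no informed investors to any given economy. If prices reveal the right information at the start of the curve, they fail to do so at only finitely many of its points.

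Three existence results follow. Theorem 1 gives generic existence in the general model. Theorem 2 treats supply that is independent of fundamentals, and needs no exceptional set when there is one asset. Theorem 3 settles Wang's economy for all parameters and signs the price coefficients.

Section 2 describes the model, Section 3 derives the equilibrium conditions, and Section 4 states the existence results. Section 5 concludes. Proofs are in the appendices.

**Related literature.** The model descends from Grossman and Stiglitz (1980) and Campbell and Kyle (1993). Wang (1993) derives the form of its linear equilibrium, the filter, and the exponential-quadratic value functions. Our Lemmas 1 and 2 are matrix versions of those calculations. Wang (1994) and Zhou (1998) study related infinite-horizon economies. Existence theorems are available for static markets (Admati, 1985; Breon-Drish, 2015), and for finite-horizon markets where private signals arrive at finitely many dates (Detemple, Rindisbacher and Robertson, 2020; Robertson, 2023). Here private information arrives continuously and there is no terminal date from which to work backward.

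Several of our tools are borrowed. Duffie and Shafer (1985) introduced pseudo-equilibria indexed by a subspace, in their case the asset span, to handle drops in rank. Following an analytic branch through its singularities goes back to Dancer (1973); see also Buffoni and Toland (2003). Our form of the portfolio problem reflects the duality between exponential utility and entropy (Delbaen et al., 2002), and Kim and Omberg (1996) observed that portfolio problems with Gaussian premia can be ill-posed. Lemma 3 is a dynamic counterpart of the second-moment restrictions in static quadratic games (Bergemann and Morris, 2013; Miyashita, 2024).

## 2 Model

A prime denotes transposition. A square matrix is *stable* if its eigenvalues have negative real parts, and *$r$-stable* if their real parts are below $r/2$.

### 2.1 Assets and Preferences

Time is $t\ge0$. The state $X_t\in\mathbb R^n$ follows
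$$dX=AX\,dt+\Sigma\,dW,$$
where $W$ is a standard Brownian motion in $\mathbb R^n$, independent of $X_0$. A riskless asset earns the rate $r>0$. There are $m$ risky assets, with dividend flow $d_t+CX_t$ and supply $\bar\theta+\Theta X_t$. The function $d_t$ is deterministic, continuous, and of at most linear growth. Given prices $P$, cumulative excess returns satisfy
$$dQ=dP+(d_t+CX-rP)\,dt .$$

An investor chooses holdings $\pi$ and consumption $c$ to maximize
$$\mathbb E\int_0^\infty-e^{-\rho t-\gamma c_t}\,dt,\qquad dw=(rw-c)\,dt+\pi'dQ,$$
subject to the transversality condition stated in Section 3.2. The coefficients $\rho,\gamma>0$ may differ across investors.

### 2.2 Information Structure

*Informed* investors observe $X$. *Uninformed* investors observe only prices and a public signal $BX_t\in\mathbb R^k$. Let $\tau_i\ge0$ and $\tau_u>0$ be the aggregates of $1/(r\gamma)$ over the two groups. We hold $(r,A,\Sigma,B,C)$ fixed and call $\omega=(\tau_i,\tau_u,\Theta)$ the *parameter*. The following assumption is maintained throughout.

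**Assumption 1.** $\Sigma$ is invertible and $A$ is $r$-stable. The matrices $B$ and $C$ have full row rank, and $\ker B\subseteq\ker C$. Every complex eigenvector $z$ of $A$ with $Bz=0$ has an eigenvalue with negative real part.

Thus dividends are public, and public information keeps estimation errors bounded.

**Example (Wang's Economy).** There is one asset. Measured from their deterministic parts, the dividend $D$, its growth component $\Pi$, and the supply $S$ follow
$$dD=(\Pi-\kappa D)\,dt+\sigma_D\,dW_1,\quad d\Pi=-a_\Pi\Pi\,dt+\sigma_\Pi\,dW_2,\quad dS=-a_SS\,dt+\sigma_S\,dW_3 ,$$
with $\kappa\ge0$ and all other constants positive. Here $X=(D,\Pi,S)$, $B=C=\mathbf e_D'$, and $\Theta=\mathbf e_S'$, where $\mathbf e_D,\mathbf e_\Pi,\mathbf e_S$ are the coordinate vectors. Assumption 1 holds.

### 2.3 Equilibrium

**Definition 1.** Fix $\hat X_0\in\mathbb R^n$. A *(steady-state linear) equilibrium* consists of a covariance matrix $\Gamma$, prices $P$, and investors' plans such that, when $X_0\sim\mathcal N(\hat X_0,\Gamma)$:

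1. given the history of $(BX,P)$ up to $t$, the state $X_t$ is normal with some mean $\hat X_t$ and covariance $\Gamma$;
2. $P_t=\bar P_t+p\hat X_t$ for a constant matrix $p$ and a deterministic function $\bar P$;
3. each plan is optimal given the investor's information, and aggregate holdings equal supply.

As usual in steady-state analysis, the initial uncertainty $\Gamma$ is the one that reproduces itself.

## 3 Equilibrium Analysis

### 3.1 Beliefs

Prices can convey $m$ statistics beyond the public signal. Accordingly, let $h=\max\{n-k-m,0\}$, and let $\mathcal G$ be the compact manifold of $h$-dimensional subspaces of $\ker B$. Suppose for now that the uninformed observe $X$ modulo a *hidden subspace* $N\in\mathcal G$.

**Lemma 1.** *For each $N\in\mathcal G$ there is a unique pair consisting of a projection $J$ with kernel $N$ and a symmetric matrix $\Gamma$ such that*
$$J\Gamma=0,\qquad A\Gamma+\Gamma A'+\Sigma\Sigma'=J\Sigma\Sigma'J',\tag{1}$$
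*and such that, with $E=I-J$, the restriction of $EA$ to $N$ is stable. The pair is smooth in $N$, and $\Gamma\succeq0$. If $X_0\sim\mathcal N(\hat X_0,\Gamma)$, then $X_t$ given the history of $JX$ is $\mathcal N(\hat X_t,\Gamma)$, where*
$$d\hat X=A\hat X\,dt+J(dX-A\hat X\,dt).\tag{2}$$
*In that filtration, the last term is the increment of a Brownian motion with covariance $J\Sigma\Sigma'J'$. Finally, with $F=C(r-A)^{-1}$, the matrix $FJ$ has rank $m$.*

### 3.2 Demands and Gains from Trade

An *opportunity set* is a quadruple $(\mathbf A,\mathbf S,\boldsymbol\mu,\sigma)$ with $\mathbf A$ $r$-stable. It describes an investor who observes a Gaussian process $Z$ with
$$dZ=\mathbf AZ\,dt+dM,\qquad dQ=\boldsymbol\mu Z\,dt+dM^Q,$$
where $(M,M^Q)$ is a Brownian motion in her filtration with covariance $\binom{\mathbf S}{\sigma}\binom{\mathbf S}{\sigma}'$. The set is *regular* if $\sigma$ has full row rank and some matrix $\Lambda$ satisfies $\sigma\Lambda=\boldsymbol\mu$ with $\mathbf A-\mathbf S\Lambda$ $r$-stable. One may read $\Lambda Z$ as a price of risk.

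**Lemma 2.** *Regularity is an open condition. For a regular opportunity set there is a unique triple $(v,x,\Lambda)$, with $v$ symmetric and $\mathbf A-\mathbf S\Lambda$ $r$-stable, such that*
$$\Lambda=\sigma'x+\mathbf S'v,\qquad\sigma\Lambda=\boldsymbol\mu,\qquad(\mathbf A-\mathbf S\Lambda)'v+v(\mathbf A-\mathbf S\Lambda)-rv+\Lambda'\Lambda=0.\tag{3}$$
*The triple is smooth in the data, and $v\succeq0$. With $\zeta=(\rho-r+\frac12\operatorname{tr}\mathbf S'v\mathbf S)/r$, an optimal plan is*
$$\pi=\frac{xZ}{r\gamma},\qquad c=rw+\frac{\frac12Z'vZ+\zeta}{\gamma}.$$

The value function is a negative multiple of $\Phi_t=\exp(-\rho t-r\gamma w_t-\frac12Z_t'vZ_t)$. We impose the customary transversality condition on it. A plan is *admissible* if $\Phi$ is uniformly integrable over the stopping times bounded by any fixed $T$, and $\mathbb E\Phi_T\to0$. Since $v\succeq0$, this class includes every plan for which $\exp(-\rho t-r\gamma w_t)$ has those two properties.

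The next identity is the source of our estimates.

**Lemma 3.** *For a regular opportunity set,*
$$x'\boldsymbol\mu+\boldsymbol\mu'x=\Lambda'\Lambda+rv-\mathbf A'v-v\mathbf A.\tag{4}$$
*Hence, for every vector $z$, with $z_t=e^{\mathbf At}z$,*
$$2\int_0^\infty e^{-rt}(xz_t)'(\boldsymbol\mu z_t)\,dt=z'vz+\int_0^\infty e^{-rt}|\Lambda z_t|^2\,dt\ \ge\ 0.\tag{5}$$
*If this quantity is zero, then $vz$, $\Lambda z$, $\boldsymbol\mu z$, and $xz$ all vanish.*

### 3.3 Pseudo-equilibria

Given $N$ and a matrix of *risk premia* $\mu\in\mathbb R^{m\times n}$, set
$$p=(C-\mu)(r-A)^{-1},\qquad \sigma=pJ\Sigma .$$
Ignore intercepts for the moment and let $P=p\hat X$. The error $\epsilon=X-\hat X$ lies in $N$, so $CX=C\hat X$. By (2), the uninformed have state $\hat X$ and opportunity set
$$O_u=(A,\ J\Sigma,\ \mu,\ \sigma).$$
The informed also see $\epsilon$, and know that the last term of (2) equals $JA\epsilon\,dt+J\Sigma\,dW$. They have state $(\hat X,\epsilon)$ and opportunity set $O_i=(\mathbf A_i,\mathbf S_i,\boldsymbol\mu_i,\sigma)$, where
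$$\mathbf A_i=\begin{pmatrix}A&JAE\\0&EAE\end{pmatrix},\qquad\mathbf S_i=\begin{pmatrix}J\Sigma\\E\Sigma\end{pmatrix},\qquad\boldsymbol\mu_i=(\mu,\ pJAE).$$

**Lemma 4.** *If $O_u$ is regular, then so is $O_i$.*

Write $x_u$ and $x_i=(x_i^1,x_i^2)$ for the resulting demand matrices.

**Definition 2.** A pair $(N,\mu)$ is a *pseudo-equilibrium* at $\omega$ if $O_u$ is regular and
$$\tau_ix_i^1+\tau_ux_u=\Theta,\qquad(\tau_ix_i^2-\Theta)|_N=0.\tag{6}$$
It is *revealing* if $p$ is injective on $L=\operatorname{range}J\cap\ker B$.

Note that $\ker B=L\oplus N$, so $\dim L\le m$. A pseudo-equilibrium simply grants the uninformed the signal $JX$. It becomes an equilibrium when they can read that signal from prices.

**Lemma 5.** *If $(BX,p\hat X)$ and $JX$ generate the same filtration in a pseudo-equilibrium, then there is an equilibrium with the same $p$ and $\Gamma$, for any $d$ and $\bar\theta$. The filtrations agree whenever the pseudo-equilibrium is revealing.*

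## 4 Existence of Equilibrium

### 4.1 Compactness and Continuation

Apply (5) to the uninformed at $z$ and to the informed at $(z,0)$. Both face the premia $\mu z_t$, where $z_t=e^{At}z$. Weighting by $\tau_u$ and $\tau_i$ and using (6), we find that every pseudo-equilibrium satisfies
$$2\int_0^\infty e^{-rt}(\Theta z_t)'(\mu z_t)\,dt\ \ge\ \tau_u\Big(z'v_uz+\int_0^\infty e^{-rt}|\Lambda_uz_t|^2\,dt\Big).\tag{7}$$
The left side is linear in $\mu$, while the right side turns out to be at least quadratic.

**Proposition 1.** *There is a constant $c_0$, depending only on $(r,A,\Sigma,B,C)$, such that $\|\mu\|\le c_0\|\Theta\|/\tau_u$ in every pseudo-equilibrium. As $\omega$ ranges over a compact set of parameters, the triples $(\omega,N,\mu)$ for which $(N,\mu)$ is a pseudo-equilibrium at $\omega$ form a compact set.*

Call a parameter an *anchor* if it has exactly one pseudo-equilibrium, and the derivative of (6) with respect to $(N,\mu)$ is invertible there.

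**Lemma 6.** *Fix $N_0\in\mathcal G$, and let $\sigma_0=FJ\Sigma$ be computed at $N_0$. There is a smooth map $\hat\mu$, defined near $0\in\mathbb R^{m\times n}$, with*
$$\hat\mu(\Theta)=\sigma_0\sigma_0'\Theta+O(\|\Theta\|^2)$$
*and the following property. If $\ker B\cap\ker\Theta=N_0$ and $\|\Theta\|/\tau_u$ is below a threshold depending only on $N_0$, then $(0,\tau_u,\Theta)$ is an anchor with pseudo-equilibrium $(N_0,\hat\mu(\Theta/\tau_u))$.*

**Proposition 2.** *Let $\omega_0$ be an anchor, let $\omega_1$ be any parameter, and put $\omega_\lambda=(1-\lambda)\omega_0+\lambda\omega_1$. There is a continuous path $(\lambda(s),N(s),\mu(s))$, $s\in[0,1]$, of pseudo-equilibria at $\omega_{\lambda(s)}$, with $\lambda(0)=0$, $\lambda(1)=1$, and $\lambda(s)\in(0,1]$ for $s>0$. If its first point is revealing, then so are all but finitely many of its points.*

In particular, a pseudo-equilibrium exists at every parameter.

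### 4.2 Generic Existence

**Theorem 1.** *There is a nonzero polynomial in $(\tau_i,\tau_u,\Theta)$ such that an equilibrium exists at every parameter where the polynomial does not vanish. In particular, an equilibrium exists on an open dense set of parameters with full Lebesgue measure.*

*Remark 1.* Pseudo-equilibria can fail to be revealing, for the reason identified by Kreps (1977). Delete $S$ from Wang's economy and let the supply be $\theta\Pi$, so that $h=0$ and both groups hold $x\Pi$ per unit of $\tau$, with $x=\theta/(\tau_i+\tau_u)$. By (7), $v_u$, $\Lambda_u$, and $\mu$ vanish on $\mathbf e_D$. Thus $p=(p_D,b)$ with $p_D=1/(r+\kappa)$, and $\sigma\Lambda_u=\mu$ reads
$$b\,(r-\beta)=p_D-x\sigma_D^2p_D^2,$$
where $\beta<r/2$ is the second diagonal entry of the triangular matrix $A-\Sigma\Lambda_u$. When $x=1/(p_D\sigma_D^2)$, we get $b=0$. Good news is then exactly offset by extra supply, and the price adds nothing to the dividend.

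### 4.3 Independent Supply

Applications usually take supply to be independent of fundamentals. This is a nongeneric case, so it needs its own statement. We say that *supply is independent* if $\mathbb R^n=\mathbb R^{n_1}\oplus\mathbb R^{n_2}$, the matrices $A$ and $\Sigma$ are block diagonal, $B$ vanishes on the second block, and $\Theta$ vanishes on the first block and has rank $m$.

**Theorem 2.** *Suppose that supply is independent, and fix $\Theta$.*

*(i) An equilibrium exists for all $(\tau_i,\tau_u)$ outside the zero set of a nonzero polynomial.*

*(ii) If $m=1$ and $A$ is stable, an equilibrium exists for all $(\tau_i,\tau_u)$.*

The reason behind (ii) is that an uninformative price would be independent of supply. Investors would then earn nothing on average for absorbing supply shocks, and would refuse to absorb them.

### 4.4 Wang's Economy

**Theorem 3.** *For all values of its constants and all $\tau_i,\tau_u>0$, Wang's economy has an equilibrium in which*
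$$P=\bar P+p_DD+p_\Pi\hat\Pi-q\hat S,\qquad p_D=\frac1{r+\kappa},\quad p_\Pi=\frac{p_D}{r+a_\Pi},\quad q>0 .$$
*Dividends and prices reveal exactly the history of $D$ and $S-\eta\Pi$, for some $\eta\in(0,\infty)$. If $\kappa>0$, the same is true in the stationary version with time running over $\mathbb R$, where the uninformed observe only the infinite past of $(D,P)$.*

Since $\hat S-\eta\hat\Pi=S-\eta\Pi$, the price can also be written as
$$P=\bar P+p_DD+q\eta\,\Pi+(p_\Pi-q\eta)\hat\Pi-qS .$$
This is Wang's form. For given beliefs, the price rises with true dividend growth and falls with supply.

## 5 Conclusion

Wang's economy has a linear equilibrium for all parameters, and its multi-asset extension has one generically. Both facts rest on a comparison between the gains that long-lived investors require and the gains that a given supply can provide. We have not addressed uniqueness or non-nested information. Moreover, in Theorems 1 and 2 the uninformed use their initial estimate $\hat X_0$ to decode prices. We show that the infinite past of prices and dividends can replace it only in Theorem 3.

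# Appendix

## A Filtering and Portfolio Choice

We use three standard results.

- **Riccati equations** (Lancaster and Rodman, 1995). If $(\mathcal A,\mathcal B)$ is stabilizable and $(\mathcal C,\mathcal A)$ is detectable, then $\mathcal A'v+v\mathcal A-v\mathcal B\mathcal B'v+\mathcal C'\mathcal C=0$ has exactly one symmetric solution with $\mathcal A-\mathcal B\mathcal B'v$ stable. It is positive semidefinite and smooth in the coefficients.
- **The Hautus test** (same reference). $(\mathcal A,\mathcal B)$ is stabilizable if and only if no left eigenvector of $\mathcal A$ whose eigenvalue has nonnegative real part annihilates $\mathcal B$. Detectability is the transposed property.
- **The Kalman–Bucy filter** with correlated noises, including the Brownian property of its innovations (Liptser and Shiryaev, 2001, Chapter 10).

**Proof of Lemma 1.** Take linear coordinates in which $N$ is the second block, and partition $A$ and $\Omega=\Sigma\Sigma'$ accordingly. A projection with kernel $N$, and a symmetric $\Gamma$ with $J\Gamma=0$, have the forms $J=\begin{pmatrix}I&0\\K&0\end{pmatrix}$ and $\Gamma=\operatorname{diag}(0,G)$. Then (1) becomes
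$$K=(GA_{12}'+\Omega_{21})\Omega_{11}^{-1},\qquad A_{22}G+GA_{22}'+\Omega_{22}=K\Omega_{11}K',\tag{A1}$$
and $EA|_N=A_{22}-KA_{12}$. These are the steady-state Kalman–Bucy equations.

Eliminating $K$ gives a Riccati equation with constant term $\Omega_{22}-\Omega_{21}\Omega_{11}^{-1}\Omega_{12}\succ0$. The pair $(A_{12},A_{22}-\Omega_{21}\Omega_{11}^{-1}A_{12})$ is detectable, because an unobservable eigenvector is an eigenvector of $A$ in the complexification of $N\subseteq\ker B$. The standard results now give every claim except the last. (If $h=0$, then $J=I$ and $\Gamma=0$.)

The eigenvalues of $EAE$ are zero or those of $EA|_N$, so $r-EAE$ is invertible. Suppose $yFJ=0$ for a row vector $y$, and put $f=yF$, so that $f=fE$. Since $CE=0$,
$$0=yCE=f(r-A)E=f(r-EAE).$$
Hence $f=0$, so $yC=0$ and $y=0$. ∎

**Proof of Lemmas 2 and 3.** Put $\Lambda^\circ=\sigma'(\sigma\sigma')^{-1}\boldsymbol\mu$ and $R=I-\sigma'(\sigma\sigma')^{-1}\sigma$, and let $\tilde{\mathbf A}=\mathbf A-\mathbf S\Lambda^\circ-r/2$. The solutions of $\sigma\Lambda=\boldsymbol\mu$ are the matrices $\Lambda^\circ+RH$. So, for $\sigma$ of full row rank, regularity means that $(\tilde{\mathbf A},\mathbf SR)$ is stabilizable. This is an open condition.

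The first two equations in (3) are equivalent to
$$x=(\sigma\sigma')^{-1}(\boldsymbol\mu-\sigma\mathbf S'v),\qquad\Lambda=\Lambda^\circ+R\mathbf S'v.\tag{A2}$$
The third then reads
$$\tilde{\mathbf A}'v+v\tilde{\mathbf A}-v\mathbf SR\mathbf S'v+\Lambda^{\circ\prime}\Lambda^\circ=0.$$
The pair $(\Lambda^\circ,\tilde{\mathbf A})$ is detectable because $\tilde{\mathbf A}+\mathbf S\Lambda^\circ$ is stable. Existence, uniqueness, smoothness, and $v\succeq0$ follow.

Next, $x'\boldsymbol\mu=x'\sigma\Lambda=\Lambda'\Lambda-v\mathbf S\Lambda$. Adding the transpose and using the third equation of (3) gives (4). Integrating the derivative of $e^{-rt}z_t'vz_t$ gives (5). If (5) is zero, then $vz=0$ and $\Lambda z=0$. Hence $\boldsymbol\mu z=0$, and $xz=0$ by (A2).

It remains to verify optimality. For any plan, put $Y=r\gamma w+\frac12Z'vZ+\zeta$ and
$$U_t=-\int_0^te^{-\rho s-\gamma c_s}\,ds-\frac1re^{-\rho t-Y_t}.$$
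By Itô's formula, (3), and (4), the drift of $U$ is
$$e^{-\rho t-Y}\Big[1+(Y-\gamma c)-e^{Y-\gamma c}-\frac1{2r}\big|\sigma'(r\gamma\pi-xZ)\big|^2\Big].$$
This is nonpositive, and it vanishes at the proposed plan. For an admissible plan, localization, monotone convergence, and uniform integrability give $\mathbb EU_T\le\mathbb EU_0$. Letting $T\to\infty$ bounds its utility by $\mathbb EU_0$.

Under the proposed plan, $e^{rt}\Phi_t/\Phi_0$ is the stochastic exponential of a Brownian integral whose integrand is linear in $Z$. Since $Z$ is continuous and Gaussian, Novikov's condition holds on short intervals, and the exponential is a martingale. Thus the plan is admissible, with $\mathbb E\Phi_T=e^{-rT}\mathbb E\Phi_0$, and it attains the bound. ∎

**Proof of Lemma 4.** A row vector $f$ satisfies $f\mathbf SR=0$ exactly when $f\mathbf S=y\sigma$ for some $y$. By the Hautus test, an opportunity set with $\sigma$ of full row rank is therefore regular if and only if, for complex $f,y,s$,
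$$f\mathbf S=y\sigma,\quad f(\mathbf A-s)=y\boldsymbol\mu,\quad\operatorname{Re}s\ge r/2\quad\Longrightarrow\quad f=0 .$$
Let $f=(f_1,f_2)$ satisfy these premises for $O_i$. Since $\Sigma$ is invertible, $f_1J+f_2E=ypJ$. Hence $f_1J=ypJ$ and $f_2E=0$. The first block of the second premise is $f_1(A-s)=y\mu$. Regularity of $O_u$ gives $f_1=0$, and then $y=0$. The second block reduces to $sf_2=0$, so $f_2=0$. ∎

**Proof of Lemma 5.** For $\mu_0\in\mathbb R^m$, set $\bar P_t=\int_t^\infty e^{-r(s-t)}d_s\,ds-\mu_0/r$. This adds the constant $\mu_0$ to expected excess returns. Give each investor the augmented state $(1,Z)$. Her opportunity set remains regular, since the closed-loop matrix is block triangular with one additional zero eigenvalue. By uniqueness, the blocks of her solution that correspond to $Z$ are the previous $(v,x,\Lambda)$.

Denote the new blocks by $x_0$, $\Lambda_0$, $v_0$, and the scalar $v_{00}\ge0$. Equations (3) and (4) give
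$$\Lambda_0=\sigma'x_0+\mathbf S'v_0,\qquad\sigma\Lambda_0=\mu_0,$$
$$\big(r-(\mathbf A-\mathbf S\Lambda)'\big)v_0=x'\mu_0,\qquad2x_0'\mu_0=|\Lambda_0|^2+rv_{00}.$$
The first three equations show that $x_0$ is linear in $\mu_0$. The second and fourth show that $x_0'\mu_0>0$ when $\mu_0\ne0$. The aggregate intercept of demand is thus an invertible linear function of $\mu_0$, and we choose $\mu_0$ to make it equal $\bar\theta$. By (6), the rest of aggregate demand is $\Theta\hat X+\Theta\epsilon=\Theta X$. If the filtrations agree, Lemmas 1 and 2 supply the remaining requirements of Definition 1.

Now suppose the pseudo-equilibrium is revealing. Then $H=\binom Bp$ is injective on the range of $J$, so $H^-HJ=J$ for some matrix $H^-$. By (2),
$$d\hat X=(I-H^-H)A\hat X\,dt+H^-\,d(H\hat X).$$
Hence $\hat X$, and with it $JX=J\hat X$, is adapted to $H\hat X=(BX,p\hat X)$. The reverse inclusion follows from (2) and $BJ=B$. ∎

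## B Proofs of Main Results

### B.1 Proof of Proposition 1

Constants $c_1,c_2$ below depend only on $(r,A,\Sigma,B,C)$. We drop the subscript $u$ from $v$ and $\Lambda$. Sum (7) over an orthonormal basis. Since $\int_0^\infty e^{-rt}e^{At}e^{A't}dt$ is finite and positive definite,
$$\|v\|+\|\Lambda\|^2\le c_1\|\Theta\|\,\|\mu\|/\tau_u.\tag{B1}$$

Put $A_\Lambda=A-J\Sigma\Lambda$ and $b=\mu(r-A)^{-1}$, so that $p=F-b$. The equation $\sigma\Lambda=\mu$ becomes $b(r-A_\Lambda)=FJ\Sigma\Lambda$. Together with (3), this gives
$$bz=FJ\Sigma\int_0^\infty e^{-rt}\Lambda e^{A_\Lambda t}z\,dt,\qquad z'vz=\int_0^\infty e^{-rt}|\Lambda e^{A_\Lambda t}z|^2\,dt.$$
By the Cauchy–Schwarz inequality, $|bz|^2\le\|FJ\Sigma\|^2z'vz/r$. Since $J$ is bounded on $\mathcal G$, we obtain $\|\mu\|^2\le c_2\|v\|$. With (B1), this proves the bound on $\mu$.

Now take a sequence of pseudo-equilibria whose parameters lie in a compact set. Along a subsequence, $(\omega,N,\mu,v,\Lambda)$ converges. The limit satisfies $v\succeq0$ and the last two equations of (3). We show that it is regular.

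Suppose $A_\Lambda z=sz$ with $z\ne0$ and $\operatorname{Re}s\ge r/2$. The third equation of (3) gives
$$(2\operatorname{Re}s-r)\,z^*vz+|\Lambda z|^2=0.$$
So $\Lambda z=0$ and $Az=sz$, contrary to Assumption 1. Thus $A_\Lambda$ is $r$-stable.

Suppose $y\sigma=0$. Then $y\mu=y\sigma\Lambda=0$, so $yp=yF$ and $yFJ\Sigma=0$. Lemma 1 gives $y=0$. Thus $\sigma$ has full row rank.

By Lemmas 2 and 4, both demands are continuous at the limit, so (6) holds there. ∎

### B.2 Proof of Lemma 6

At $(N_0,0)$, the set $O_u$ is regular by Lemma 1, with $v=0$, $x=0$, and $\Lambda=0$. For small $\mu$, smoothness gives $\Lambda=O(\|\mu\|)$, and (3) then gives $v=O(\|\mu\|^2)$. By (A2),
$$x_u(N_0,\mu)=(\sigma_0\sigma_0')^{-1}\mu+O(\|\mu\|^2).$$
So $x_u(N_0,\cdot)$ is a diffeomorphism on a neighborhood $\mathcal O$ of zero. Let $\hat\mu$ be its inverse.

When $\tau_i=0$, (6) reads $x_u=\Theta/\tau_u$ and $\Theta|_N=0$. The second equation forces $N=N_0$. For small $\|\Theta\|/\tau_u$, Proposition 1 forces $\mu\in\mathcal O$, so the unique solution is $\mu=\hat\mu(\Theta/\tau_u)$.

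The second equation does not involve $\mu$, so the derivative of (6) is block triangular. The block for $\mu$ is invertible. If $h>0$, the block for $N$ is, up to sign, the map $\psi\mapsto\Theta\psi$ from $\operatorname{Hom}(N_0,\ker B/N_0)$ to $\operatorname{Hom}(N_0,\mathbb R^m)$. It is invertible because $\Theta$ induces an isomorphism from $\ker B/N_0$ to $\mathbb R^m$. If $h=0$, this block is absent. ∎

### B.3 Proof of Proposition 2

We use the following facts from Bochnak, Coste and Roy (1998, Chapters 2 and 9). For (c), see also Sullivan (1971).

(a) Projections of semialgebraic sets are semialgebraic. A semialgebraic set has the same dimension as its Zariski closure. A proper algebraic subset of an irreducible real algebraic set has smaller dimension.

(b) A compact semialgebraic set of dimension at most one is homeomorphic to a finite graph.

(c) A real algebraic curve has an even number of half-branches at each of its points.

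Let $\xi$ collect $\lambda$, $J$, $\Gamma$, $\mu$, and both groups' triples $(v,x,\Lambda)$, with $\Gamma$ and the matrices $v$ symmetric. Let $\mathcal V$ be the real algebraic set defined by
$$J^2=J,\qquad \operatorname{tr}J=n-h,\qquad BJ=B,$$
by (1), by (3) for both groups, and by (6) at $\omega_\lambda$. The last equation is written as $(\tau_ix_i^2-\Theta)E=0$. Let $\mathcal W$ be the open semialgebraic set on which $EAE-J$ is stable, $\sigma$ has full row rank, and both closed-loop matrices are $r$-stable.

By Lemmas 1, 2, and 4, the map $\xi\mapsto(\lambda,\ker J,\mu)$ is a homeomorphism from $\mathcal V\cap\mathcal W$ onto the set of solutions of (6) with $O_u$ regular. By Proposition 1, $\mathcal V\cap\mathcal W\cap\{0\le\lambda\le1\}$ is compact. A point of this set is revealing exactly when the polynomial
$$\varphi=\det(E'E+B'B+p'p)$$
is nonzero there.

Let $\xi_0$ be the point corresponding to the anchor. The equations make sense for negative $\lambda$ as well, and the implicit function theorem shows that near $\xi_0$ the set $\mathcal V$ is the graph of a continuous function of $\lambda$. Let $\mathcal A$ be the intersection of $\mathcal V$ with a small open ball around $\xi_0$. If $\varphi(\xi_0)\ne0$, take the ball so small that $\varphi$ has no zero in it. By (a), the Zariski closure $\mathcal Z$ of $\mathcal A$ is an algebraic curve contained in $\mathcal V$.

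The set $\mathcal K=\mathcal Z\cap\mathcal W\cap\{0\le\lambda\le1\}$ is compact, so it is a finite graph by (b). Near a point with $0<\lambda<1$ it coincides with $\mathcal Z$, so such a point has even degree by (c). Its only point with $\lambda=0$ is $\xi_0$, which has degree one. Every finite graph has an even number of vertices of odd degree. The component of $\xi_0$ therefore contains another such vertex, and that vertex must have $\lambda=1$. A simple path from $\xi_0$ to it has the required properties.

Finally, suppose $\varphi(\xi_0)\ne0$. Each irreducible component of $\mathcal Z$ meets $\mathcal A$, by minimality of the Zariski closure. So $\varphi$ vanishes identically on none of them, and by (a) it has finitely many zeros on $\mathcal Z$. ∎

### B.4 Proof of Theorem 1

Fix any $N_0\in\mathcal G$, with the associated $J$ and $L$. We first note that
$$(r-A)^{-1}L\cap N_0=\{0\}.\tag{B2}$$
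Indeed, if $z\in N_0$ and $(r-A)z\in\operatorname{range}J$, then $(r-EAE)z=0$, so $z=0$.

Let $\mathcal T=\{\Theta:\Theta|_{N_0}=0\}$. For small $\Theta\in\mathcal T$, consider
$$\Theta\longmapsto p|_L=(C-\hat\mu(\Theta))(r-A)^{-1}|_L .$$
Its derivative at zero is $\Theta\mapsto-\sigma_0\sigma_0'\Theta(r-A)^{-1}|_L$. By (B2), this derivative maps $\mathcal T$ onto $\operatorname{Hom}(L,\mathbb R^m)$. The map is therefore open near zero.

Since $\dim L\le m$, the small $\Theta\in\mathcal T$ that are injective on $L$ form a nonempty open set. They satisfy $\ker B\cap\ker\Theta=N_0$. The image of this set is open, so it contains an injective map. By Lemma 6, there is thus an anchor $\omega_0=(0,1,\Theta)$ whose pseudo-equilibrium is revealing.

Let $\mathcal B$ be the set of parameters with no revealing pseudo-equilibrium. It is semialgebraic, by (a) and the polynomial description in Section B.3. By Proposition 2, every segment of parameters starting at $\omega_0$ meets $\mathcal B$ in finitely many points. So $\mathcal B$ has empty interior, and by (a) it lies in the zero set of a nonzero polynomial. Lemma 5 completes the proof. ∎

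### B.5 Proof of Theorem 2

*Part (i).* The subspace $N_0=\ker B\cap\ker\Theta$ has dimension $h$ and is the sum of a subspace of each block. The reflection $\operatorname{diag}(I,-I)$ preserves $N_0$ and commutes with $A$ and $\Sigma\Sigma'$. Uniqueness in Lemma 1 therefore makes $J$ block diagonal. Hence $L$ lies in the second block, where $F$ vanishes. At the anchor $(0,\tau_u,\Theta)$ with $\tau_u$ large,
$$\tau_u\,p|_L=-\sigma_0\sigma_0'\Theta(r-A)^{-1}|_L+O(1/\tau_u).$$
The leading term is injective by (B2), since $(r-A)^{-1}L\subseteq\ker B$. So the anchor's pseudo-equilibrium is revealing for large $\tau_u$. The last paragraph of Section B.4 now applies with $\Theta$ held fixed.

*Part (ii).* Take any pseudo-equilibrium; one exists by Proposition 2. We verify the filtration condition of Lemma 5. Here $L$ is spanned by one vector $\ell$. Write $JX=HBX+\ell y$ for a fixed matrix $H$ and a scalar process $y$, whose initial value is deterministic. Equation (2) reads $d\hat X=EA\hat X\,dt+J\,dX$. Thus $p\hat X_t$ is the sum of a process adapted to $BX$ and
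$$\int_0^tg(t-s)\,dy_s,\qquad g(t)=p\,e^{EAt}\ell.\tag{B3}$$

Suppose $g\not\equiv0$, and let $j$ be the least integer with $g^{(j)}(0)\ne0$. Integrating (B3) by parts and differentiating $j$ times from the left gives
$$g^{(j)}(0)(y_t-y_0)+\int_0^tg^{(j+1)}(t-s)(y_s-y_0)\,ds.$$
This Volterra operator of the second kind has a causal inverse. So $y$ is adapted to $(BX,p\hat X)$, as required.

It remains to exclude $g\equiv0$. In that case, take $z$ in the second block and consider the impulse response $(\hat X_t,\epsilon_t)=e^{\mathbf A_it}(Jz,Ez)$. Its components sum to $e^{At}z\in\ker B$. Hence $C\hat X_t=0$ and $Je^{At}z=\ell y_t$ for some function $y$. It follows that $p\hat X_t=g(t)y_0+\int_0^tg(t-s)\,dy_s=0$, and therefore
$$\boldsymbol\mu_i(\hat X_t,\epsilon_t)=\frac{d}{dt}(p\hat X_t)-rp\hat X_t+C\hat X_t=0 .$$
So expected returns do not respond to shocks in the second block, while supply responds only to those shocks.

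Since $A$ is stable, $Z=(\hat X,\epsilon)$ has a limiting stationary law. Under it, $\mathbb E[\Theta X\cdot\boldsymbol\mu_iZ]=0$ by the preceding observation, and $\mathbb E[\epsilon\hat X']=0$ by Lemma 1. Market clearing gives
$$0=\tau_i\,\mathbb E[x_iZ\cdot\boldsymbol\mu_iZ]+\tau_u\,\mathbb E[x_u\hat X\cdot\mu\hat X].$$
For either group, with its own state $Z$, (4) and stationarity give
$$2\,\mathbb E[xZ\cdot\boldsymbol\mu Z]=\mathbb E|\Lambda Z|^2+r\,\mathbb E[Z'vZ]+\operatorname{tr}\mathbf S'v\mathbf S .$$
All three terms are nonnegative. So each group with positive $\tau$ has $\Lambda Z=0$ and $vZ=0$, and hence $xZ=0$, almost surely. Then $\Theta X=0$ almost surely. This is impossible, because $\Theta\neq0$ and $X$ has a nonsingular covariance matrix. ∎

### B.6 Proof of Theorem 3

Here $h=1$. The manifold $\mathcal G$ is a circle, consisting of the lines $N_\eta$ spanned by $\nu=\mathbf e_\Pi+\eta\,\mathbf e_S$ for $\eta\in\mathbb R$, and the line $N_\infty$ spanned by $\mathbf e_S$. Under $N_\eta$ the uninformed see $D$ and $y=S-\eta\Pi$. We have $\Gamma=G\nu\nu'$ with $G\ge0$, and (A1) gives
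$$Jz=z_D(\mathbf e_D+K_D\nu)+(z_S-\eta z_\Pi)(\mathbf e_S+K_y\nu),$$
$$K_D=\frac G{\sigma_D^2},\qquad K_y=\frac{\eta\big((a_\Pi-a_S)G-\sigma_\Pi^2\big)}{\sigma_S^2+\eta^2\sigma_\Pi^2}.$$

*Step 1: the form of the price.* Consider any pseudo-equilibrium. The plane $V$ spanned by $\mathbf e_D$ and $\mathbf e_\Pi$ is invariant under $A$, and $\Theta$ vanishes on it. By (7), $\Lambda_u$ vanishes on $V$, and so does $\mu=\sigma\Lambda_u$. By Lemma 3, so does $x_i^1$.

Thus $\mu=\mu_S\mathbf e_S'$, and (7) at $z=\mathbf e_S$ gives $\mu_S\ge0$. If $\mu_S=0$, Lemma 3 gives $x_u=x_i^1=0$, contradicting (6). Hence $p=(p_D,p_\Pi,-q)$ with $q=\mu_S/(r+a_S)>0$.

*Step 2: two excluded subspaces.* Suppose $N=N_\infty$. Then $JA\mathbf e_S=0$, so the informed face zero premia along the path starting at $(0,\mathbf e_S)$. Lemma 3 gives $x_i^2\mathbf e_S=0$, whereas (6) requires $\tau_ix_i^2\mathbf e_S=1$. So this case never occurs.

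For $N=N_\eta$, the second equation of (6) is
$$\tau_i\,x_i^2\nu=\eta.\tag{B4}$$
Suppose $\eta=0$, and put $\delta=a_\Pi+K_D$. Along the path starting at $(0,\nu)$, we have $\epsilon_t=e^{-\delta t}\nu$ and $\hat X_t\in V$. By Step 1, the informed investor's premium on this path is $(p_D+p_\Pi K_D)e^{-\delta t}>0$, and her demand is $x_i^2\nu\,e^{-\delta t}$. Lemma 3 gives $x_i^2\nu>0$. By (B4), $\eta=0$ is impossible when $\tau_i>0$.

*Step 3: the sign of $\eta$.* By Lemma 6, $(0,\tau^0,\mathbf e_S')$ is an anchor for large $\tau^0$, and its pseudo-equilibrium has $\eta=0$. Take the path of Proposition 2 from this anchor to the given parameter. For $s>0$ the path has $\tau_i>0$, so it avoids $\eta=0$ and $\eta=\infty$. For small $s>0$, Step 2 and continuity give $x_i^2\nu>0$, so $\eta>0$ by (B4). By connectedness, $\eta\in(0,\infty)$ at the endpoint.

*Step 4: revelation.* The right side of the second equation in (1) is positive semidefinite. Its $\Pi$ and $S$ diagonal entries therefore give $2a_\Pi G\le\sigma_\Pi^2$ and $2a_S\eta^2G\le\sigma_S^2$. Since $\eta>0$,
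$$b_1:=1+\eta K_y=\frac{\sigma_S^2+\eta^2G(a_\Pi-a_S)}{\sigma_S^2+\eta^2\sigma_\Pi^2}>0,\qquad b_2:=-K_y>0 .$$
The line $L$ is spanned by $\ell=\mathbf e_S+K_y\nu=(0,-b_2,b_1)'$. We have $p\ell=-\Delta$, where $\Delta=qb_1+p_\Pi b_2>0$. The pseudo-equilibrium is thus revealing, and Lemma 5 gives the equilibrium.

*Step 5: the infinite past.* Put $\chi=b_1\hat\Pi+b_2\hat S$. The innovation in $y$ drops out of its dynamics. Since $b_1+\eta b_2=1$, (2) gives
$$d\chi=-\big[(a_\Pi b_1+K_D)\hat\Pi+a_Sb_2\hat S\big]dt+K_D(dD+\kappa D\,dt).$$
The uninformed observe $\tilde P=P-\bar P-p_DD=p_\Pi\hat\Pi-q\hat S$, and
$$\hat\Pi=\frac{q\chi+b_2\tilde P}\Delta,\qquad\hat S=\frac{p_\Pi\chi-b_1\tilde P}\Delta .$$
So $\chi$ solves a linear equation driven by $(D,\tilde P)$, with mean-reversion rate
$$\frac{(a_\Pi b_1+K_D)q+a_Sb_2p_\Pi}{\Delta}>0 .$$
When $\kappa>0$, the stationary solution is therefore a convergent integral over the past of $(D,\tilde P)$. That past determines $\hat\Pi$, $\hat S$, and $y=\hat S-\eta\hat\Pi$. ∎

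## References

Admati, A. R. (1985). A noisy rational expectations equilibrium for multi-asset securities markets. *Econometrica* 53, 629–657.

Albagli, E. (2015). Investment horizons and asset prices under asymmetric information. *Journal of Economic Theory* 158, 787–837.

Bergemann, D. and S. Morris (2013). Robust predictions in games with incomplete information. *Econometrica* 81, 1251–1308.

Bochnak, J., M. Coste and M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.

Breon-Drish, B. (2015). On existence and uniqueness of equilibrium in a class of noisy rational expectations models. *Review of Economic Studies* 82, 868–921.

Buffoni, B. and J. Toland (2003). *Analytic Theory of Global Bifurcation*. Princeton University Press.

Campbell, J. Y. and A. S. Kyle (1993). Smart money, noise trading and stock price behaviour. *Review of Economic Studies* 60, 1–34.

Dancer, E. N. (1973). Global structure of the solutions of non-linear real analytic eigenvalue problems. *Proceedings of the London Mathematical Society* 27, 747–765.

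Delbaen, F., P. Grandits, T. Rheinländer, D. Samperi, M. Schweizer and C. Stricker (2002). Exponential hedging and entropic penalties. *Mathematical Finance* 12, 99–123.

Detemple, J., M. Rindisbacher and S. Robertson (2020). Dynamic noisy rational expectations equilibrium with insider information. *Econometrica* 88, 2697–2737.

Duffie, D. and W. Shafer (1985). Equilibrium in incomplete markets I: A basic model of generic existence. *Journal of Mathematical Economics* 14, 285–300.

Grossman, S. J. and J. E. Stiglitz (1980). On the impossibility of informationally efficient markets. *American Economic Review* 70, 393–408.

Kim, T. S. and E. Omberg (1996). Dynamic nonmyopic portfolio behavior. *Review of Financial Studies* 9, 141–161.

Kreps, D. M. (1977). A note on "fulfilled expectations" equilibria. *Journal of Economic Theory* 14, 32–43.

Lancaster, P. and L. Rodman (1995). *Algebraic Riccati Equations*. Oxford University Press.

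Liptser, R. S. and A. N. Shiryaev (2001). *Statistics of Random Processes I*, 2nd ed. Springer.

Miyashita, M. (2024). Identification of information structures in Bayesian games. arXiv preprint.

Robertson, S. (2023). Equilibrium with heterogeneous information flows. arXiv:2304.01272.

Spiegel, M. (1998). Stock price volatility in a multiple security overlapping generations model. *Review of Financial Studies* 11, 419–447.

Sullivan, D. (1971). Combinatorial invariants of analytic spaces. In *Proceedings of Liverpool Singularities Symposium I*, Lecture Notes in Mathematics 192. Springer.

Wang, J. (1993). A model of intertemporal asset prices under asymmetric information. *Review of Economic Studies* 60, 249–282.

Wang, J. (1994). A model of competitive stock trading volume. *Journal of Political Economy* 102, 127–168.

Zhou, C. (1998). Dynamic portfolio choice and asset pricing with differential information. *Journal of Economic Dynamics and Control* 22, 1027–1051.
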